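\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FP}{\ensuremath{\mathsf{FP}}}
\newcommand{\PLS}{\ensuremath{\mathsf{PLS}}}
\newcommand{\MCA}{\mathsf{MCA}}
\newcommand{\Flip}{\mathsf{Flip}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}

\title{The complexity of finding locally optimal assignments\\ of bounded-occurrence CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the complexity of finding a locally optimal assignment of a weighted Constraint Satisfaction Problem (CSP). An assignment is \emph{locally optimal} if its weight cannot be increased by changing one variable. The Maximum Constraint Assignment problem $\MCA(p,q,r)$ asks for such an assignment when every constraint has at most $p$ variables, every variable occurs in at most $q$ constraints, and the domain has $r$ elements. We show that this problem is solvable in polynomial time if one of the parameters is~$1$ or if $p=q=2$, and that it is \PLS-complete in all other cases. The minimal hard cases are $\MCA(2,3,2)$ and $\MCA(3,2,2)$. For these bounds on arity and occurrence, the earlier hardness results needed domains of size six and three, respectively. The first case contrasts with Poljak's theorem that local search for Max-Cut takes quadratically many steps on cubic graphs. Our main tool is a gadget that resembles the maximality gadgets that Goldberg and Jerrum introduced for counting problems.
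\end{abstract}

\section{Introduction}

A weighted Constraint Satisfaction Problem (CSP) is the problem of maximising a sum of terms, called constraints, each of which depends on only a few variables. The simplest heuristic changes one variable at a time for as long as this increases the sum, and it stops at a locally optimal assignment. Such an assignment always exists, but it need not be easy to find when the weights are written in binary. Johnson, Papadimitriou and Yannakakis~\cite{JPY} introduced the class \PLS{} to study problems of this kind. A polynomial-time algorithm for a \PLS-complete problem would find local optima for every problem in the class.

It is natural to ask how sparse a CSP can be before its local optima become easy to find. The problem $\MCA(p,q,r)$ has three parameters that measure this: a bound $p$ on the arity of the constraints, a bound $q$ on the number of occurrences of each variable, and the size $r$ of the domain. Krentel~\cite{Krentel} proved that $\MCA(4,3,3)$ is \PLS-complete. Dumrauf and Monien~\cite{DM} studied the parameters systematically.

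\begin{theorem}[Dumrauf, Monien~\cite{DM}]\label{thm:DM}
The problems $\MCA(3,2,3)$, $\MCA(2,3,6)$ and $\MCA(6,2,2)$ are \PLS-complete. For every $r$, the problem $\MCA(2,2,r)$ is in \FP.
\end{theorem}

The best-known special case is the problem of finding a cut in a weighted graph that cannot be improved by moving one vertex. On graphs of maximum degree $\Delta$, this is a restriction of $\MCA(2,\Delta,2)$. Sch\"affer and Yannakakis~\cite{SY} showed that it is \PLS-complete when the degree is unbounded. Two results about small degrees are relevant here.

\begin{theorem}[Poljak~\cite{Poljak}; Els\"asser, Tscheuschner~\cite{ET}]\label{thm:cut}
In a weighted cubic graph with $n$ vertices, every sequence of single-vertex moves that increase the weight of a cut has length $O(n^2)$. In graphs of maximum degree five, finding a locally optimal cut is \PLS-complete.
\end{theorem}

Thus $\MCA(2,5,2)$ is \PLS-complete. Theorems~\ref{thm:DM} and~\ref{thm:cut} leave a gap, which contains $\MCA(2,3,r)$ for $2\le r\le5$ and $\MCA(p,2,2)$ for $3\le p\le5$. Recent work has shown that local search itself can take exponentially many steps for small parameters (see Section~\ref{sec:other}), but lower bounds of that kind do not apply to other algorithms. To our knowledge, the complexity of the problems in the gap has remained open.

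Gadgets resembling ours appear in a paper about a different aspect of local optimality. Goldberg and Jerrum~\cite{GJ} classified the complexity of counting the locally maximal satisfying assignments of a Boolean CSP. Their main tool is the \emph{maximality gadget}, a small instance that is attached to a variable. It allows the variable to take either value, and it makes that value locally maximal whatever happens in the rest of the instance. With a gadget on every variable, all solutions become locally maximal. This is ideal for counting, but for a search problem it would only create unwanted local optima.

In our gadgets, the protection is conditional. Given a formula $\Phi$, we build a gadget that can hold an assignment in place if the assignment satisfies $\Phi$. If it is not holding a satisfying assignment, then it must give way to an assignment proposed from outside, even though the proposal arrives through constraints of very small weight. One such gadget for each bit of an objective function is enough to simulate any problem in \PLS.

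Our first result (Theorem~\ref{thm:boolean}) is that $\MCA(2,3,2)$ and $\MCA(3,2,2)$ are \PLS-complete. Our second result (Theorem~\ref{thm:dichotomy}) is the resulting dichotomy for all values of $p$, $q$ and $r$. Apart from the degenerate cases, the only tractable problems are those already identified in Theorem~\ref{thm:DM}.

The hardness of $\MCA(2,3,2)$ may seem to be at odds with Poljak's theorem. A function of two Boolean variables is a multiple of the indicator that they differ, plus functions of single variables. So $\MCA(2,3,2)$ is just Max-Cut on graphs of maximum degree three, with signs on the edges and an external field at each vertex. Why should the field matter so much?

Informally, the reason is this. Ignoring ties, a vertex of degree three with no field obeys either its heaviest edge or the majority of its edges. This leaves enough freedom to replace all weights by small ones. With a field, the vertex can also obey the rule ``the first neighbour and at least one of the other two'', and it can do so with three almost equal weights. We use such vertices to build cycles of very heavy constraints around which a signal travels with almost no loss of weight. A light constraint can then control a heavy cycle, and the heavy cycle can hold a witness.

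\section{Notation and Preliminaries}\label{sec:notation}

We write $[P]$ for the number that is $1$ if the statement $P$ is true and $0$ otherwise.

\subsection{Locally optimal assignments}

Fix positive integers $p$, $q$ and $r$. An \emph{instance} of $\MCA(p,q,r)$ has a set of variables with domain $\{0,\ldots,r-1\}$ and a list of constraints. A \emph{constraint} consists of a \emph{scope} of at most $p$ variables and a table that gives a non-negative integer, written in binary, for each assignment to the scope. Every variable lies in at most $q$ scopes. The \emph{weight} of an assignment is the sum of the table entries that it selects. An assignment is \emph{locally optimal} if no assignment that differs from it in exactly one variable has larger weight. The problem is to find a locally optimal assignment.

For example, take three Boolean variables and two constraints. The first has value $3$ if $x_1=x_2$, and $0$ otherwise. The second has value $2$ if $x_2=x_3=1$, value $1$ if $x_2=x_3=0$, and value $0$ otherwise.
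$$
\begin{array}{|ccc|c|l|}
\hline
x_1&x_2&x_3&\text{weight}&\text{locally optimal?}\\
\hline
0&0&1&3&\text{no, since changing $x_3$ gives weight $4$}\\
0&0&0&4&\text{yes, since its neighbours have weights $1$, $0$ and $3$}\\
1&1&1&5&\text{yes, since it has maximum weight}\\
\hline
\end{array}
$$

\subsection{Threshold networks}\label{sec:networks}

We will describe our instances as networks. A \emph{network} has \emph{nodes} and \emph{links}, with at most four links at each node. A link joins two distinct nodes and has a positive integer weight. It is either \emph{plain} or \emph{inverting}, and it is either an undirected \emph{edge} or a directed \emph{arc}. Links are plain unless we say otherwise. Each node $a$ has a \emph{threshold} $\theta_a\in\mathbb Z+\frac12$.

A \emph{state} gives each node a value in $\{0,1\}$. We use the same symbol for a node and for its value. An edge carries a \emph{signal} to each of its ends, and an arc carries a signal only to its head. The signal is the value of the other end if the link is plain, and the complement of that value if the link is inverting. Let $I_a$ be the total weight of the links that carry the signal $1$ to $a$, and let $O_a$ be the total weight of the arcs that leave $a$. The state is \emph{stable} if every node $a$ satisfies
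\begin{equation}\label{eq:stable}
I_a>\theta_a\ \Longrightarrow\ a=1,
\qquad\text{and}\qquad
I_a+O_a<\theta_a\ \Longrightarrow\ a=0.
\end{equation}
The term $O_a$ is present because a constraint acts on all of its variables, so an arc may resist a change at its tail.

A \emph{component} is part of a network, with some arcs whose other ends are left unspecified. A statement about the stable states of a component refers to all stable states of all networks that contain it.

With each network we associate an integer-valued function $F$. It has a Boolean variable for each node and a further Boolean variable, called a \emph{relay}, for each arc. It is the sum of the following terms.
\begin{itemize}
\item An edge $aa'$ of weight $K$ contributes $10K[a=a']$ if it is plain, and $10K[a\ne a']$ if it is inverting.
\item An arc of weight $K$ from $a$ to $a'$, with relay $\lambda$, contributes two terms. The first is $(10K+1)[a=\lambda]$. The second is $10K[\lambda=a']$ if the arc is plain, and $10K[\lambda\ne a']$ if it is inverting.
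\item A node $a$ whose links have total weight $T_a$ contributes $10(T_a-2\theta_a)\,a$.
\end{itemize}
A \emph{$(p,q)$-grouping} of the network is a partition of the two-variable terms of $F$ into groups, such that each group involves at most $p$ variables and each variable is involved in at most $q$ groups.

\subsection{The complexity of local search}

A problem in \PLS{} has polynomial-time procedures for producing an initial solution, for evaluating a solution, and for finding a better neighbour of a solution when there is one~\cite{JPY}. A \emph{\PLS-reduction} consists of two polynomial-time maps. The first takes instances of one problem to instances of another. The second takes solutions back, and takes local optima to local optima. A problem in \PLS{} is \emph{\PLS-complete} if every problem in \PLS{} reduces to it.

An instance of the problem $\Flip$ is a Boolean circuit that computes a function $\val\colon\{0,1\}^n\to\{0,\ldots,2^m-1\}$ in binary. The task is to find a string $x$ such that changing one bit of $x$ cannot increase $\val(x)$. Johnson, Papadimitriou and Yannakakis~\cite{JPY} proved that $\Flip$ is \PLS-complete. This is the only hardness result that our proofs use.

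\section{Our main results}

We first state the two minimal cases, and then the classification.

\begin{theorem}\label{thm:boolean}
The problems $\MCA(2,3,2)$ and $\MCA(3,2,2)$ are \PLS-complete.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Let $p$, $q$ and $r$ be positive integers.
\begin{itemize}
\item If $\min\{p,q,r\}=1$ then $\MCA(p,q,r)$ is in \FP.
\item If $p=q=2$ then $\MCA(p,q,r)$ is in \FP.
\item Otherwise, $\MCA(p,q,r)$ is \PLS-complete.
\end{itemize}
\end{theorem}

In the first two cases, even a globally optimal assignment can be found in polynomial time. So for every choice of parameters, either global optimisation is easy or local optimisation is \PLS-complete.

The problem $\MCA(2,3,2)$ has several familiar forms. Its objective functions are, up to a constant, the quadratic functions of Boolean variables whose interaction graphs have maximum degree three. Their local optima are the stable configurations of symmetric Hopfield networks~\cite{Hopfield} with thresholds, in which every neuron has at most three connections. They are also the pure Nash equilibria of the network coordination game~\cite{CD} in which each variable is a player who is paid the values of the constraints that contain it. Theorem~\ref{thm:boolean} shows that all of these are \PLS-complete to find.

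\section{Other notions of hardness}\label{sec:other}

There is a second way in which a local search problem can be hard: the search itself can be slow. One may ask whether \emph{some} sequence of improving moves is exponentially long, or whether there is a starting point from which \emph{every} such sequence that reaches a local optimum is exponentially long. The second condition is called the all-exp property.

Kaznatcheev, Cohen and Jeavons~\cite{KCJ} gave exponentially long improving sequences for $\MCA(2,2,3)$. Monien and Tscheuschner~\cite{MT} proved the all-exp property for cuts in graphs of maximum degree four, and Michel and Scott~\cite{MS} found a simpler construction. Kaznatcheev and Volgering~\cite{KV} proved it for constraint graphs of pathwidth three. Heimann, Hoang and Hougardy~\cite{HHH1,HHH2} have recently obtained exponential lower bounds for local search in $\MCA$ with small parameters.

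Such results do not show that local optima are hard to compute. For example, the instances of~\cite{KCJ} and~\cite{KV} can be solved to global optimality by dynamic programming. Conversely, \PLS-completeness is known to imply the all-exp property when the reductions are \emph{tight} in the sense of~\cite{SY}, as those of~\cite{DM} are. Our proofs examine only the local optima, and we do not claim that our reductions are tight.

\section{Proofs}

Every problem $\MCA(p,q,r)$ is in \PLS, since an assignment has polynomially many neighbours and their weights are easy to compute. Theorem~\ref{thm:boolean} follows from this observation and Lemmas~\ref{lem:hard23} and~\ref{lem:hard32} below. Theorem~\ref{thm:dichotomy} then follows from Lemmas~\ref{lem:easy} and~\ref{lem:mono}.

\begin{lemma}\label{lem:easy}
If $\min\{p,q,r\}=1$ or $p=q=2$, then $\MCA(p,q,r)$ is in \FP.
\end{lemma}

\begin{lemma}\label{lem:mono}
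If $p\le p'$, $q\le q'$ and $r\ge2$, then $\MCA(p,q,2)$ is \PLS-reducible to $\MCA(p',q',r)$.
\end{lemma}

\begin{lemma}\label{lem:hard23}
$\Flip$ is \PLS-reducible to $\MCA(2,3,2)$.
\end{lemma}

\begin{lemma}\label{lem:hard32}
$\Flip$ is \PLS-reducible to $\MCA(3,2,2)$.
\end{lemma}

\subsection{Proofs of the easiness lemmas}

The first two lemmas are routine, and we include their proofs for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:easy}]
We find a global optimum. If $r=1$, there is only one assignment. If $p=1$, the variables can be optimised separately. If $q=1$, the scopes are disjoint, so the constraints can be optimised separately. If $p=q=2$, the binary constraints form a multigraph whose components are paths and cycles. A path is solved by dynamic programming, and a cycle is solved by trying each value of one of its variables.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
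Extend each table so that all non-zero values behave like the value~$1$. Map an assignment back by replacing its non-zero values by~$1$. This preserves weights, and every neighbour of the image is the image of a neighbour. Hence it preserves local optimality.
\end{proof}

\subsection{Networks and circuits}

The next lemma allows us to work entirely with stable states.

\begin{lemma}\label{lem:realise}
Given a network and a $(p,q)$-grouping of it, we can construct in polynomial time an instance of $\MCA(p,q,2)$ whose locally optimal assignments all restrict to stable states.
\end{lemma}

\begin{proof}
Make each group into a constraint. Add the one-variable term of each node to some constraint containing that node, using a new unary constraint if there is none. Add constants to make the tables non-negative. The weight of an assignment is then $F$ plus a constant.

Consider a locally optimal assignment. Every relay equals the tail of its arc, since otherwise changing it would gain at least~$1$. Fix a node $a$, and let $k\le4$ be the number of arcs that leave it. Let $D$ be the value of $F$ with $a$ set to $1$ minus its value with $a$ set to $0$, keeping all other variables fixed. The edges at $a$ and the arcs entering $a$ contribute $10(2I_a-T_a+O_a)$ to $D$. The one-variable term contributes $10(T_a-2\theta_a)$. The arcs leaving $a$ contribute $10O_a+k$ if the current value of $a$ is $1$, and $-10O_a-k$ if it is $0$. So local optimality gives
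$$
20(I_a+O_a-\theta_a)+k\ge0\quad\text{if }a=1,
\qquad
20(I_a-\theta_a)-k\le0\quad\text{if }a=0.
$$
Since $\theta_a\in\mathbb Z+\frac12$ and $k<10$, we have $I_a+O_a>\theta_a$ in the first case and $I_a<\theta_a$ in the second. This is~\eqref{eq:stable}.
\end{proof}

We use five kinds of standard node. For each, we give its threshold and the rule that it obeys in a stable state. In the first three kinds, an \emph{input} is an edge or an incoming arc, and all other links are outgoing arcs, with total weight $O$.

\begin{description}
\item[Conjunction node.] There are one, two or three inputs, each of weight greater than $O$. The threshold is $K-\frac12$, where $K$ is the total weight of the inputs. The node equals the conjunction of its signals. Indeed, $I=K$ if they are all $1$, and $I+O\le K-1$ otherwise. A conjunction node with one input is a \emph{copy node}.

\item[Consensus node.] There are two inputs, whose total weight is greater than $O$. The threshold is $O+\frac12$. If the two signals are equal then the node equals them, since either $I\ge O+1$ or $I=0$.

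\item[Disjunction node.] This is a consensus node in which each input has weight greater than $O$. It equals the disjunction of its signals.

\item[Fork.] There is an incoming arc of weight $K$, and there are two edges, each of weight less than $K$. The threshold is $K-\frac12$. If the two neighbours along the edges are not both $1$, then the fork equals the signal on the arc. Indeed, $I\ge K$ if that signal is $1$, and $I\le K-1$ if it is~$0$.

\item[Tap for $b\in\{0,1\}$.] There are three links. The \emph{downstream} link is an edge or an outgoing arc, of weight $K$. The \emph{upstream} link is an edge or an incoming arc, of weight greater than $K$. The \emph{side} edge has weight at most $K$, and its other end is called the \emph{reader}. It is plain if $b=1$ and inverting if $b=0$, so the reader receives the signal $[\text{tap}=b]$. The threshold is $K+\frac12$ if $b=1$, and $T-K-\frac12$ if $b=0$, where $T$ is the total weight of the three links. The rules are as follows.
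\begin{enumerate}[(i)]
\item If the upstream signal is $b$, then the tap is $b$.
\item If the reader is $0$, then the tap equals the upstream signal.
\item If the downstream link is an edge, and the upstream and downstream signals are both $1-b$, then the tap is $1-b$.
\end{enumerate}
For $b=1$, these hold because $I\ge K+1$ when the upstream signal is $1$, while $I+O\le K$ in the remaining cases of (ii) and (iii). The case $b=0$ is symmetric: condition~\eqref{eq:stable} is unchanged if we complement a node and all signals that it receives, and replace its threshold $\theta$ by $T-\theta$.
\end{description}

Thus a tap copies its upstream signal, except that an active reader may hold it at the value~$b$. The consensus node plays the role of the C-element of asynchronous circuit design~\cite{MB}.

The simulation of circuits by geometrically decreasing weights is standard~\cite{Krentel,SY,MT}, as is the use of a light circuit to steer nodes that are otherwise almost indifferent~\cite{ET}. We need the following version.

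\begin{lemma}\label{lem:circuit}
Given a Boolean circuit, we can compute in polynomial time a component and a positive integer $\kappa$, called its \emph{factor}, with the following properties. The component has one incoming arc for each input and one outgoing arc for each output. All of its links are arcs, and each node has at most three links. If the outgoing arcs have any weights at most $\omega$, and the incoming arcs have any weights at least $\kappa\omega$, then the remaining weights and the thresholds can be chosen in polynomial time so that the component computes the circuit in every stable state.
\end{lemma}

\begin{proof}
Use conjunction and disjunction nodes with two inputs and at most one outgoing arc, and use inverting arcs for negation. Implement fan-out by copy nodes with at most two outgoing arcs, and let each input of the circuit enter a copy node. Number the nodes $1,\ldots,N$ in topological order and let $\kappa=3^N$. Give each internal arc entering node $i$ the weight $3^{N+1-i}\omega$. The arcs leaving node $i$ have total weight at most $2\cdot3^{N-i}\omega$, which is less than the weight of each of its inputs.
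\end{proof}

\subsection{Conditional Maximality Gadgets}

Lemma~\ref{lem:circuit} passes information only from heavy arcs to light ones. The gadgets of this section pass it in the other direction, provided that it satisfies a given formula.

\begin{definition}\label{def:gadget}
Let $\Phi(t,z)$ be a CNF formula with \emph{parameters} $t=(t_1,\ldots,t_k)$ and \emph{variables} $z=(z_1,\ldots,z_n)$. A \emph{conditional maximality gadget} for $\Phi$ is a component with incoming arcs carrying the parameters $t$ and a \emph{proposal} $y\in\{0,1\}^n$, and with outgoing arcs carrying a \emph{flag} $v\in\{0,1\}$ and a \emph{witness} $u\in\{0,1\}^n$, such that the following hold in every stable state.
\begin{itemize}
\item If $v=1$, then $\Phi(t,u)$ is true.
\item If $v=0$, then $\Phi(t,y)$ is false.
\end{itemize}
\end{definition}

We build these gadgets from two smaller components, called tests and checks. Each lies at the meeting of two paths, the \emph{ring} and the \emph{probe}. Its weights are determined by integers $W$ and $J$, where $J\ge5$, $W\ge2J+10$, and $W$ is a multiple of $10$. It has the following external arcs:
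\begin{itemize}
\item a \emph{ring input} of weight $W$, whose signal we call $d$;
\item a \emph{ring output} of weight $W-10$, which leaves a node $\nu$;
\item a \emph{probe input} of weight $J$, whose signal we call $c$; and
\item one or two \emph{probe outputs}, which may have any weights up to $J-4$, or may be omitted.
\end{itemize}
Note that the loss of weight along each path is additive, however large $W$ and $J$ are.

\begin{definition}\label{def:test}
A \emph{test} is such a component with probe outputs leaving two nodes $\rho_0$ and $\rho_1$, such that the following hold in every stable state.
\begin{enumerate}[({T}1)]
\item $\rho_b=c\wedge[\nu=b]$ for each $b\in\{0,1\}$.
\item If $c=0$, then $\nu=d$.
\end{enumerate}
We call $\nu$ the \emph{value} of the test. For $b\in\{0,1\}$, a \emph{$b$-check} is such a component with one probe output, leaving a node $h$, such that the following hold in every stable state.
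\begin{enumerate}[({C}1)]
\item $h=c\wedge[d=b]$.
\item If $c=0$ or $d=b$, then $\nu=d$.
\end{enumerate}
\end{definition}

A test is a switchable analogue of the gadget of~\cite{GJ}. When $c=1$, it may hold $\nu$ at either value against the ring input. When $c=0$, it must release $\nu$.

We give two constructions of a test, one for each of our hardness results. In the first, the two cross-coupled paths resemble the standard circuit for generating non-overlapping clock signals.

\begin{lemma}\label{lem:cubic}
There is a test, which we call the \emph{cubic test}, in which every node has at most three links.
\end{lemma}

\begin{proof}
Let $A=W/2-1$, so $A\ge J+4$. The nodes are $\xi$, $\nu$ and $f$, together with $\alpha_b$, $\tau_b$, $\beta_b$ and $\rho_b$ for $b\in\{0,1\}$. The ring input enters $\xi$ and the probe input enters $f$. The internal links, for each $b$, are as follows.
$$
\begin{array}{|l|l|c|}
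\hline
\text{link}&\text{kind}&\text{weight}\\
\hline
\xi\to\alpha_b&\text{arc, inverting if $b=0$}&A\\
\alpha_b\tau_b&\text{edge}&A-1\\
\alpha_b\beta_{1-b}&\text{inverting edge}&A-1\\
\tau_b\beta_b&\text{edge}&A-2\\
\beta_b\to\nu&\text{arc, inverting if $b=0$}&A-3\\
f\rho_b\text{ and }\tau_b\rho_b&\text{edges}&J-1\\
\hline
\end{array}
$$
The node $\xi$ is a copy node, which is allowed since $W>2A$. The node $\nu$ is a consensus node, which is allowed since $2(A-3)>W-10$. The node $f$ is a fork, and $\beta_b$ and $\rho_b$ are conjunction nodes. The node $\tau_b$ is a tap for $1$, with $\alpha_b$ upstream, $\beta_b$ downstream and reader $\rho_b$. Finally, $\alpha_b$ has threshold $2A-\frac32$. This lies above $A$ and $2(A-1)$, and below $A+(A-1)$. So in a stable state we have $\xi=d$ and
\begin{equation}\label{eq:cubic}
\alpha_b=[d=b]\wedge(\tau_b\vee\neg\beta_{1-b}),\qquad
\beta_b=\tau_b\wedge\neg\alpha_{1-b},\qquad
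\rho_b=f\wedge\tau_b.
\end{equation}
In particular, $\alpha_{1-d}=0$. We consider two cases.

\begin{description}
\item[Case 1: $\tau_d=1$.] By~\eqref{eq:cubic}, we have $\alpha_d=1$, $\beta_d=1$ and $\beta_{1-d}=0$. The upstream and downstream signals of $\tau_{1-d}$ are both $0$, so $\tau_{1-d}=0$ by tap rule~(iii). Both signals at $\nu$ equal $d$, so $\nu=d$.

\item[Case 2: $\tau_d=0$.] Tap rule~(i) gives $\alpha_d=0$. By~\eqref{eq:cubic}, we have $\beta_d=0$ and $\beta_{1-d}=1$, and hence $\tau_{1-d}=1$. Both signals at $\nu$ equal $1-d$, so $\nu=1-d$. Since $\tau_{1-d}$ differs from its upstream signal, tap rule~(ii) gives $\rho_{1-d}=1$.
\end{description}

In both cases, $\tau_b=[\nu=b]$ for each $b$. Thus $\rho_0$ and $\rho_1$ are not both $1$, so the fork satisfies $f=c$. This proves~(T1). If $c=0$ then $\rho_{1-d}=0$, so we are in Case~1. This proves~(T2).
\end{proof}

The second construction has two nodes with four links, but these lie on a triangle, which will become a single ternary constraint.

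\begin{lemma}\label{lem:triangle}
There is a test, which we call the \emph{triangle test}, whose nodes are two taps, a fork $f$, and the nodes $\rho_0$ and $\rho_1$. Its only edges are the two side edges and the three edges of the triangle $f\rho_0\rho_1$.
\end{lemma}

\begin{proof}
The ring input enters a tap $\mu$ for $1$, with reader $\rho_1$. An arc of weight $W-5$ leads from $\mu$ to $\nu$, which is a tap for $0$ with reader $\rho_0$. The probe input enters $f$. The edge $\rho_0\rho_1$ is inverting, and all five edges have weight $J-1$. Each $\rho_b$ is a conjunction node with three inputs, so in a stable state
$$
\rho_1=f\wedge[\mu=1]\wedge\neg\rho_0,\qquad
\rho_0=f\wedge[\nu=0]\wedge\neg\rho_1.
$$
The two are not both $1$, so $f=c$. If they are both $0$, then tap rule~(ii) gives $\nu=\mu=d$. This proves (T2), and also (T1) when $c=0$.

Now let $c=1$. If $\rho_0=\rho_1=0$, then $\mu=\nu$, so one of the displayed conjunctions is true, which is a contradiction. Hence exactly one of $\rho_0$ and $\rho_1$ is $1$. If $\rho_0=1$, then $\nu=0$. If $\rho_1=1$, then $\mu=1$, and $\nu=\mu$ by rule~(ii). This proves~(T1).
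\end{proof}

The same check will serve for both hardness results.

\begin{lemma}\label{lem:check}
For each $b\in\{0,1\}$, there is a $b$-check in which every node has at most three links.
\end{lemma}

\begin{proof}
The nodes are $\mu$, $\nu$, $w$, $f$, $g$ and $h$. The ring input enters $\mu$, which is a tap for $1-b$ with reader $g$. Its downstream link is an edge of weight $W-5$ to $\nu$, which is a tap for $b$ with reader $w$. The other nodes are as follows.
\begin{itemize}
\item $w$ is a conjunction node. Its inputs are the probe input and the side edge of $\nu$, each of weight $J$.
\item $f$ is a fork. It has an incoming arc of weight $J-1$ from $w$, and edges to $g$ and $h$.
\item $g$ is a conjunction node. Its inputs are the edge $fg$ and the side edge of $\mu$, each of weight $J-2$.
\item $h$ is a conjunction node. Its inputs are the edge $fh$ and an inverting arc from $g$, each of weight $J-3$.
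\end{itemize}
In a stable state, $h=f\wedge\neg g$. So $g$ and $h$ are not both $1$, and $f=w$. It follows that
$$
w=c\wedge[\nu=b],\qquad g=w\wedge[\mu\ne b],\qquad h=w\wedge[\mu=b].
$$

\begin{description}
\item[Case 1: $w=0$.] Then $g=h=0$, and tap rule~(ii) gives $\nu=\mu=d$. Also $c\wedge[d=b]=w=0$. So (C1) and (C2) hold.

\item[Case 2: $w=1$.] Then $c=1$ and $\nu=b$. If $d=b$, then $\mu=b$ by rule~(iii), so $h=1$ and $\nu=d$. If $d\ne b$, then $\mu\ne b$ by rule~(i), so $h=0$. Again (C1) and (C2) hold.\qedhere
\end{description}
\end{proof}

We can now construct the gadgets. The important point in the following lemma is that $\gamma$ does not depend on $\omega$.

\begin{lemma}\label{lem:gadget}
Let $\Phi(t,z)$ be a CNF formula with at least one variable, at least one clause, and no empty clause. We can compute in polynomial time positive integers $\gamma$ and $\kappa$ with the following property. Given any positive integer $\omega$ in binary, we can construct in polynomial time a conditional maximality gadget for $\Phi$ in which the outgoing arcs have weight $\omega$, the proposal arcs have weight $\gamma$, and the parameter arcs have weight $\kappa\omega$. Either kind of test may be used throughout.
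\end{lemma}

\begin{proof}
We describe the wiring, then choose the weights, and finally analyse the stable states.

\medskip\noindent\textbf{The rings.}
For each variable $z_i$, let $m_i$ be one more than its number of occurrences in $\Phi$. Ring $i$ consists of a consensus node $G_i$, a sequence of tests and checks, and a copy node $E_i$, in the order
$$
G_i\to T_{i,0}\to
T_{i,1}\to C^0_{i,1}\to C^1_{i,1}\to\cdots\to
T_{i,m_i}\to C^0_{i,m_i}\to C^1_{i,m_i}\to E_i .
$$
Here each $T_{i,j}$ is a test, each $C^b_{i,j}$ is a $b$-check, and the arrows are their ring inputs and outputs. The inputs of $G_i$ are an inverting arc from $E_i$ and an arc carrying $y_i$. The tests $T_{i,1},\ldots,T_{i,m_i-1}$ are assigned to the occurrences of $z_i$. The test $T_{i,m_i}$ will produce $u_i$.

\medskip\noindent\textbf{The probe.}
The probe starts at a consensus node $s$. Its first part visits the rings in turn. Let $c_i$ be the signal on the probe input of $T_{i,0}$, where $c_1=s$. For each $b$, the output $\rho_b$ of $T_{i,0}$ is the probe input of $C^b_{i,1}$, and the probe output of $C^b_{i,j}$ is the probe input of $C^b_{i,j+1}$ for $j<m_i$. The probe outputs of $C^0_{i,m_i}$ and $C^1_{i,m_i}$ enter a disjunction node, which supplies $c_{i+1}$.

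The second part of the probe starts from $c_{n+1}$ and evaluates $\Phi$. It has a \emph{query} for each occurrence of a literal. For an occurrence of a variable, the query is the test assigned to it. For an occurrence of a parameter $t_l$, the query is a fork joined to two conjunction nodes $\rho_0$ and $\rho_1$, where $\rho_b$ has a further incoming arc carrying $[t_l=b]$. These two nodes are never both $1$, so if the fork receives the signal $c$ then $\rho_b=c\wedge[t_l=b]$. In either case, one output of the query corresponds to the literal being true and the other to its being false.

The signal $c_{n+1}$ enters the first query of the first clause. Within a clause, the false output of each query enters the next query. The true outputs of a clause are combined by disjunction nodes. The result enters the first query of the next clause or, for the last clause, a copy node $\acc$. The false outputs of the last queries of all clauses are combined by disjunction nodes, and the result enters a copy node $\rej$. An inverting arc from $\rej$ is one input of~$s$.

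\medskip\noindent\textbf{The circuits.}
We use Lemma~\ref{lem:circuit} three times.
\begin{enumerate}
\item A circuit with factor $\kappa_1$ receives an arc from each $E_i$ and an arc carrying each $y_i$. It computes $[E_i=y_i\text{ for all }i]$, and its output is the other input of $s$. The proposal arc for $y_i$ enters a copy node, which supplies both this circuit and $G_i$.
\item A circuit with factor $\kappa_2$ makes $n+1$ copies of $\acc$. One is the flag $v$, and the others are the probe inputs of the tests $T_{i,m_i}$. The output $\rho_1$ of $T_{i,m_i}$ is $u_i$, and its other probe output is omitted.
\item A circuit with factor $\kappa_3$ receives the parameters and supplies the signals $[t_l=b]$ to the queries. (If there are no parameters, omit it and take $\kappa_3=1$.)
\end{enumerate}

\noindent\textbf{The weights.}
The \emph{units} of the probe are its tests, checks, parameter queries and disjunction nodes, together with $\acc$ and $\rej$. We do not include $s$ or the tests $T_{i,m_i}$. Number the units $1,\ldots,N$ in topological order, starting with $T_{1,0}$. Let $M$ be the largest number of tests and checks on any ring. Define
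\begin{gather*}
\eta=4N+1,\qquad \delta=\kappa_1\eta,\qquad \gamma_0=10M+\delta+2,\qquad \gamma=\gamma_0+\delta+1,\\
\kappa=\kappa_3(4N+4+5\kappa_2),\qquad
J_0=4N+4+\kappa_2(\omega+4),\qquad B=10(M+J_0+\delta+1).
\end{gather*}
The numbers $\gamma$ and $\kappa$ depend only on $\Phi$.

Give the probe inputs of unit $l$ the weight $J_0-4l$. Its probe outputs then have weight at least $4$ smaller, as required. In a parameter query, the inputs of the two conjunction nodes have weight one less than the probe input. The arcs leaving $\acc$ and $\rej$ have weight $J_0-4N-4=\kappa_2(\omega+4)$. The probe inputs of the tests $T_{i,m_i}$ have weight $\omega+4$. These choices meet the requirements of the second circuit. They also meet those of the third, since $\kappa\omega\ge\kappa_3J_0$.

The first circuit has inputs of weight $\delta$ and an output of weight $\eta$. So the inputs of $s$ have total weight $J_0-3$, and its outgoing arc has weight $J_0-4$. Thus $s$ is a valid consensus node.

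The arc leaving $G_i$ has weight $B$, and the weight falls by $10$ at each test or check on the ring. Every ring input therefore has weight at least $2J_0+10$, and the arc entering $E_i$ has weight at least $B-10M$. Give the arc from $E_i$ to $G_i$ the weight $B-10M-\delta-1$. Since the other arc leaving $E_i$ has weight $\delta$, the node $E_i$ is a valid copy node. Give the arc that carries $y_i$ to $G_i$ the weight $\gamma_0$. The inputs of $G_i$ then have total weight $B+1$, so $G_i$ is a valid consensus node. Finally, the copy node for $y_i$ is valid because $\gamma>\gamma_0+\delta$.

\medskip\noindent\textbf{The stable states.}
Fix a stable state. If the probe inputs of a unit are $0$, then so are its probe outputs. This gives the following observation, for $1\le i\le n+1$.
\begin{equation}\label{eq:idle}
\text{If $c_i=0$, then $\acc=\rej=0$ and every test $T_{i',j}$ with $j\ge1$ has probe input $0$.}
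\end{equation}

We first show that $s=1$. Suppose that $s=0$. Then all tests and checks have probe input~$0$, so (T2) and (C2) give $E_i=G_i$ for every $i$. If $E_i\ne y_i$, then both signals at $G_i$ equal $y_i$, so $G_i=y_i\ne E_i$, which is impossible. Hence $E_i=y_i$ for every $i$, and the first circuit outputs $1$. Since $\rej=0$, both signals at $s$ are $1$. This contradicts $s=0$.

Next suppose that $c_i=1$, where $i\le n$, and let $b_i$ be the value of $T_{i,0}$. We claim that $c_{i+1}=1$, that every test on ring $i$ has value $b_i$, and that $E_i=b_i$. Write $b=b_i$. By~(T1), the outputs of $T_{i,0}$ are $\rho_b=1$ and $\rho_{1-b}=0$. So by (C1) and (C2), every $(1-b)$-check on this ring has probe output $0$ and passes on its ring signal unchanged.

Assume for contradiction that $c_{i+1}=0$. By~\eqref{eq:idle} and (T2), every test $T_{i,j}$ with $j\ge1$ also passes on its ring signal unchanged. By (C2) and induction along the ring, every test and check after $T_{i,0}$ receives and passes on the ring signal $b$. Then (C1) shows that all of the $b$-checks have probe output $1$. So $c_{i+1}=1$, which is a contradiction.

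Thus $c_{i+1}=1$, and the probe output of $C^b_{i,m_i}$ is $1$. Applying (C1) backwards along the $b$-checks, we find that all of them have ring input $b$. The ring input of $C^b_{i,j}$ equals the value of $T_{i,j}$, since at most a $(1-b)$-check lies between them. So every test on the ring has value $b$. By (C2), the check $C^b_{i,m_i}$ passes on the signal $b$, and hence $E_i=b$. This proves the claim.

Since $c_1=s=1$, the claim applies to every ring, and $c_{n+1}=1$. Let $\mathbf b=(b_1,\ldots,b_n)$. By (T1), the queries evaluate their literals under the assignment $(t,\mathbf b)$. Therefore $v=\acc=\Phi(t,\mathbf b)$ and $\rej=1-v$.

If $v=1$, then (T1) applied to the tests $T_{i,m_i}$ gives $u=\mathbf b$, so $\Phi(t,u)$ is true. If $v=0$, then the arc from $\rej$ carries the signal $0$ to $s$. Since $s=1$, the first circuit must output $1$. Hence $y_i=E_i=b_i$ for every $i$, so $\Phi(t,y)$ is false.
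\end{proof}

\subsection{Proofs of the hardness lemmas}

Both reductions use the following network. They differ only in the kind of test that is used in the gadgets.

\begin{lemma}\label{lem:network}
Given an instance of $\Flip$, we can construct in polynomial time a network and a circuit that maps each of its stable states to a local optimum of the instance.
\end{lemma}

\begin{proof}
Let the instance be $\val\colon\{0,1\}^n\to\{0,\ldots,2^m-1\}$. Let $S(x)$ be the first neighbour of $x$ that has larger value, or $x$ itself if there is none. For $1\le j\le m$, consider the condition
\begin{equation}\label{eq:level}
\val(x)\ \ge\ \sum_{i<j}t_i2^{m-i}+2^{m-j}.
\end{equation}
Take a polynomial-size circuit that decides it, and introduce a variable for each gate. This gives a CNF formula $\Phi_j$ with parameters $t_1,\ldots,t_{j-1}$ and variables $(x,x')$, which says that $x'$ lists the gate values and that the circuit accepts. If $\Phi_j$ is true, then~\eqref{eq:level} holds. Conversely, if~\eqref{eq:level} holds and $x'$ lists the gate values, then $\Phi_j$ is true.

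The network contains a conditional maximality gadget for each $\Phi_j$. Call its flag $v_j$. A circuit $D_j$ copies $v_j$ to the parameter $t_j$ of every later gadget, and also to a circuit that we call the \emph{controller}. The controller receives all of the witnesses as well, and it computes the following.
\begin{itemize}
\item A string $x^*$. If some flag is $1$, then $x^*$ is the $x$-part of the witness of the last gadget whose flag is $1$. Otherwise, $x^*=0^n$.
\item For each $j$, the proposal for gadget $j$. This is $S(x^*)$, followed by the gate values of the circuit for~\eqref{eq:level} on the inputs $t=(v_1,\ldots,v_{j-1})$ and $x=S(x^*)$.
\end{itemize}
The controller and the circuits $D_j$ are implemented by Lemma~\ref{lem:circuit}.

Although this network has cycles, its weights can be chosen consistently. Let $\gamma^{(j)}$ and $\kappa^{(j)}$ be the numbers given by Lemma~\ref{lem:gadget} for $\Phi_j$. Let $\omega_*$ be $\max_j\gamma^{(j)}$ times the factor of the controller. For $j=m,m-1,\ldots,1$, let $\omega_j$ be the factor of $D_j$ times the largest of $\omega_*$ and the numbers $\kappa^{(l)}\omega_l$ with $l>j$. Construct gadget $j$ with $\omega=\omega_j$, and give the arc from $D_j$ to the controller the weight $\omega_*$. All inputs of the controller then have weight at least $\omega_*$, so the requirements of Lemmas~\ref{lem:circuit} and~\ref{lem:gadget} are met. Each weight has polynomially many bits.

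Now consider a stable state, and let $V=\sum_{j=1}^m v_j2^{m-j}$. We claim that $\val(x^*)\ge V$. This is clear if all flags are $0$. Otherwise, let $j$ be the last index with $v_j=1$. The witness of gadget $j$ satisfies $\Phi_j$, so $x^*$ satisfies~\eqref{eq:level} with $t_i=v_i$. The right-hand side of that inequality is~$V$.

Suppose that $x^*$ is not a local optimum. Then $\val(S(x^*))>\val(x^*)\ge V$. Let $j$ be the most significant position at which the $m$-bit expansions of $\val(S(x^*))$ and $V$ differ. Then $v_j=0$, and $S(x^*)$ satisfies~\eqref{eq:level} with $t_i=v_i$. So the proposal for gadget $j$ satisfies $\Phi_j$ although its flag is $0$. This contradicts Definition~\ref{def:gadget}. Hence $x^*$ is a local optimum.
\end{proof}

By Lemmas~\ref{lem:realise} and~\ref{lem:network}, it remains only to find suitable groupings.

\begin{proof}[Proof of Lemma~\ref{lem:hard23}]
Use cubic tests in the network of Lemma~\ref{lem:network}. Every node then has at most three links, so it occurs in at most three of the two-variable terms of $F$. Every relay occurs in two. Putting each term in a group of its own gives a $(2,3)$-grouping.
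\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard32}]
Use triangle tests in the network of Lemma~\ref{lem:network}. An edge gives one term of $F$. An arc gives two terms, each involving the relay and one end of the arc. Form the following groups.
\begin{enumerate}
\item In each triangle test, the three edges of the triangle form a group. For each $b$, the side edge at $\rho_b$ forms a group with the term at $\rho_b$ of its outgoing arc, if it has one.
\item In each check and each parameter query, the two edges of the fork form a group.
\item In each check, there are three more groups:
\begin{itemize}
\item the edge $\mu\nu$, with the term at $\mu$ of the ring input;
\item the edge $\nu w$, with the term at $\nu$ of the ring output; and
\item the edge $\mu g$, with the term at $g$ of the arc from $g$ to $h$.
\end{itemize}
\item Consider any node with three links that is not a fork, a node $\rho_b$ of a test, or one of the nodes $\mu$, $\nu$ and $g$ of a check. At least two of its links are arcs. Choose two such arcs, and let their terms at this node form a group.
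\end{enumerate}
No term is used twice. Put each remaining term in a group of its own.

Each group involves at most three variables. A relay, or a node with at most two links, occurs in at most two terms. A node with three links has two of its terms in the same group. The only nodes with four links are nodes $\rho_b$ of tests, whose terms lie in two groups by item~1. So every variable is involved in at most two groups, and we have a $(3,2)$-grouping.
\end{proof}

\end{document}
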